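\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cov}{\operatorname{cov}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Thick points of dynamical free fields from one extremal point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Espinosa Vergara and Sep\'ulveda found phase transitions for the thick points of two dynamics of the planar Gaussian free field. For the Ornstein-Uhlenbeck dynamics, a function occurs as the thickness of a point if its energy is below $4$, and never if it is above $4$. For the additive stochastic heat equation, times with $N$ points of thickness $\gamma$ disappear at $\gamma^2=4+4/N$.

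We give a short common proof, which uses neither multiplicative chaos nor the second moment method. One Gaussian comparison produces a point of maximal thickness, and every other thickness is read off from such a point by differentiating a Hilbert norm. The proof also gives existence at the critical values. Finally, we show that the second result needs thickness to be a limit: with an upper limit, the threshold is $\gamma^2=8$ for every $N$.
\end{abstract}
\maketitle

\section{Introduction}

A point is $\gamma$-thick for the two-dimensional Gaussian free field (GFF) if the average of the field on the circle of radius $\epsilon$ around it grows like $\gamma\log(1/\epsilon)$. Such points exist exactly when $|\gamma|\le2$ \cite{HMP}. They are usually produced either by a multi-scale second moment estimate, as in \cite{HMP}, or by sampling from Gaussian multiplicative chaos \cite{Kah,Ber}.

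Espinosa Vergara and Sep\'ulveda \cite{EVS} asked what happens to these points when the field evolves. They considered the Ornstein-Uhlenbeck GFF (OU-GFF) and the stationary solution of the additive stochastic heat equation (SHEF), and obtained one main theorem for each. Their existence proofs sample from chaos measures, including a new $N$-point measure whose convergence has to be established. Their non-existence proof for the OU-GFF discretises the energy and runs a covering argument for each discretisation.

The purpose of this note is to show that both theorems follow from a union bound and the existence of one point at which that bound is attained.

\subsection{Results}
Let $D\subseteq\C$ be a bounded domain. Let $(e_k,\lambda_k)$ be the Dirichlet eigenfunctions and eigenvalues of $-\Delta$, with $\|e_k\|_{L^2}^2=2\pi/\lambda_k$. A GFF is the sum of the $e_k$ with i.i.d.\ standard Gaussian coefficients. The OU-GFF and the SHEF are, respectively,
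\[
\Phi(t)=\sum_k\alpha_k(t)e_k\qquad\text{and}\qquad\Psi(t)=\sum_k\beta_k(t)e_k,\qquad t\in\R,
\]
where the coefficients are independent centred Gaussian processes with
\[
\E[\alpha_k(t)\alpha_k(s)]=e^{-|t-s|/2},\qquad \E[\beta_k(t)\beta_k(s)]=e^{-\lambda_k|t-s|/2}.
\]
For $\epsilon<\dist(x,\partial D)$, we write $\Phi_\epsilon(x,t)$ for the jointly continuous version of the average of $\Phi(t)$ on $\partial B(x,\epsilon)$, and we put
\[
\gamma_x(t)=\lim_{\epsilon\to0}\frac{\Phi_\epsilon(x,t)}{\log(1/\epsilon)}\quad\text{(when it exists)},\qquad
\gamma^+_x(t)=\limsup_{\epsilon\to0}\frac{\Phi_\epsilon(x,t)}{\log(1/\epsilon)}.
\]
The same notation is used for $\Psi$.

\subsubsection{Ornstein-Uhlenbeck GFF}
Let $\HH=H^1_0(\R)$ be the Hilbert space of continuous functions with squared norm
\[
\EE(f)=\int_\R f'(t)^2\,dt+\frac14\int_\R f(t)^2\,dt .
\]
The first result is Theorem 1.2 of \cite{EVS}, with the case $\EE(f)=4$ added.

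\begin{thm}\label{t.OU}
Let $\Phi$ be an OU-GFF in $D$.
\begin{itemize}
\item If $f\in\HH$ and $\EE(f)\le4$, then a.s.\ some $x\in D$ satisfies $\gamma_x(t)=f(t)$ for all $t\in\R$.
\item Almost surely, for every $x\in D$ there is $g\in\HH$ with $\EE(g)\le4$ such that $\gamma_x(t)=g(t)$ whenever $\gamma_x(t)$ exists. In particular, if $\gamma_x$ is defined on $\R$, then $\gamma_x\in\HH$ and $\EE(\gamma_x)\le4$.
\end{itemize}
\end{thm}

\subsubsection{Additive stochastic heat equation field}
For the SHEF, let $E_{N,\gamma}$ be the set of times $t$ at which there are $N$ distinct points $x_1,\dots,x_N\in D$ with $\gamma_{x_i}(t)=\gamma$ for all $i$.

\begin{thm}\label{t.SHEF}
Let $\Psi$ be a SHEF in $D$, let $N\geq1$, and set $\gamma_N^c=\sqrt{4+4/N}$.
\begin{itemize}
\item If $|\gamma|\le\gamma_N^c$, then a.s.\ $E_{N,\gamma}\neq\emptyset$.
\item Almost surely, for all $t\in\R$ and all distinct $x_1,\dots,x_N\in D$,
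\begin{equation}\label{e.common}
\limsup_{\epsilon\to0}\ \Big|\frac1N\sum_{i=1}^N\frac{\Psi_\epsilon(x_i,t)}{\log(1/\epsilon)}\Big|\le\gamma_N^c .
\end{equation}
In particular, $E_{N,\gamma}=\emptyset$ when $|\gamma|>\gamma_N^c$.
\end{itemize}
\end{thm}

Existence at $\gamma=\gamma_N^c$ is conjectured at the end of Section 5 of \cite{EVS}, where a route through critical chaos is suggested. That paper also computes Hausdorff dimensions, which we do not treat here.

\subsubsection{Limits and upper limits}
Theorem 1.4 of \cite{EVS} is stated for the larger set $E^+_{N,\gamma}$, defined with $\gamma^+_{x_i}(t)$ in place of $\gamma_{x_i}(t)$. Theorem \ref{t.SHEF} implies the existence half of that statement for every $N$, and the emptiness half for $N=1$. For $N\ge2$ the emptiness half is false as printed, since $\gamma_N^c<\sqrt8$ and the following holds.

\begin{prop}\label{p.limsup}
Let $N\ge1$ and $\gamma\ge0$. Then $E^+_{N,\gamma}$ is a.s.\ nonempty if $\gamma\le\sqrt8$, and a.s.\ empty if $\gamma>\sqrt8$.
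\end{prop}

The reason is that $N$ upper limits may be attained along $N$ different sequences of radii, as is familiar for limsup random fractals \cite{KPX}. The covering argument in Section 5.7 of \cite{EVS} takes the $N$ points to be thick at a common radius. With that reading, or with limits, the threshold is $\gamma_N^c$, by Theorem \ref{t.SHEF}.

\subsection{Ideas of the proofs and organization of the paper}
In both models we view the thickness as a vector in a Hilbert space, which is $\HH$ for the OU-GFF and $\R^N$ for the SHEF. A union bound in each direction confines this vector to a ball, and this gives the non-existence statements. A point of a ball is determined once we know that it is extremal in a given direction. So each point of the sphere is reached as soon as one scalar field has a maximally thick point. Interior points are projections of points of the sphere in a larger space. This scheme is borrowed from Finkelstein's proof of the multidimensional law of the iterated logarithm \cite[Lemma 2]{Fin}. The observation that time averages of the OU-GFF are multiples of a GFF is from \cite{EVS}.

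To find a maximally thick point, we integrate the circle averages at radius $e^{-a}$ against $da/a^2$ and maximise the result. The Sudakov-Fernique inequality compares this field with a branching random walk, for which a greedy choice already matches the union bound up to an additive constant. Hence some point has an integrable deficit over all scales, and such a point is maximally thick. Comparison with branching random walks is a standard tool for maxima of log-correlated fields \cite{BZ}. Walks and fields with scale-dependent variance are studied in \cite{FZ,AO}, and our weight is suggested by the known fact that, when the variance decreases, it is best to be maximal at every scale.

Section \ref{s.prelim} contains the Gaussian tools and the covariance estimate. Section \ref{s.max} constructs maximally thick points. Theorem \ref{t.OU} is proved in Section \ref{s.OU}, and Theorem \ref{t.SHEF} and Proposition \ref{p.limsup} in Section \ref{s.SHEF}. No result of \cite{EVS} or \cite{HMP} is used.

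\section{Preliminaries}\label{s.prelim}

We write $C$ for finite deterministic constants that may change from line to line. We use three classical facts about centred Gaussian variables.
\begin{itemize}
\item[(G1)] The maximum of $m$ such variables, with variances at most $s^2$, has mean at most $s\sqrt{2\log m}$.
\item[(G2)] (Borell-TIS, \cite[Theorem 2.1.1]{AT}.) If $S$ is the maximum of a continuous field on a compact metric space, with variances at most $s^2$, then $S$ is integrable and $\P(S\ge\E S+\lambda)\le e^{-\lambda^2/2s^2}$ for $\lambda\geq0$.
\item[(G3)] (Sudakov-Fernique, \cite[Theorem 2.2.3]{AT}.) If two fields on a finite set satisfy $\Var(H(z)-H(z'))\ge\Var(W(z)-W(z'))$ for all $z,z'$, then $\E\max H\ge\E\max W$.
\end{itemize}

\subsection{Two general lemmas}
The first lemma is the usual union bound with chaining. It supplies all our uniform estimates.

\begin{lemma}\label{l.max}
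Let $(T,\rho)$ be a compact metric space which, for each $\delta\in(0,1]$, is covered by $C\delta^{-d}$ balls of radius $\delta$. Let $(F_a(z))_{a\ge1,z\in T}$ be a continuous centred Gaussian field such that, for $|a-b|\le1$,
\[
\Var F_a(z)\le\sigma^2a+C,\qquad \Var\big(F_a(z)-F_b(z')\big)\le C\big(|a-b|+e^a\rho(z,z')\big).
\]
Then there is an integrable random variable $A\ge0$ such that
\[
F_a(z)\le\sigma\sqrt{2d}\,a+Aa^{2/3}\qquad\text{for all }a\ge1,\ z\in T.
\]
\end{lemma}

\begin{proof}
Let $S_n$ be the maximum of $F$ on $[n,n+1]\times T$. For $j\ge0$, take a net of this set with mesh $e^{-j}$ in $a$, mesh $e^{-n-j}$ in $z$, and at most $Ce^{dn+(d+1)j}$ points. Link each point of net $j+1$ to a neighbour in net $j$. The increment along a link has variance at most $Ce^{-j}$. Applying (G1) to net $0$ and to each family of links gives
\[
\E S_n\le\sqrt{\sigma^2n+C}\,\sqrt{2dn+C}+C\sum_{j\ge0}e^{-j/2}\sqrt{n+j}\le\sigma\sqrt{2d}\,n+C\sqrt n .
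\]
By (G2) with $s^2=Cn$, the variable $A=1+\sum_{n\ge1}(S_n-\sigma\sqrt{2d}\,n-n^{2/3})_+$ is integrable. It has the required property.
\end{proof}

The second lemma is deterministic. It says that being extremal in the direction $u$ fixes the behaviour in any other direction $v$.

\begin{lemma}\label{l.rigid}
Let $u,v$ belong to a real Hilbert space, with $\|u\|=1$, and let $c>0$. Suppose that two real functions $p,q$ satisfy, as $a\to\infty$,
\[
p(a)\to c\qquad\text{and}\qquad\limsup\big(p(a)+\lambda q(a)\big)\le c\|u+\lambda v\|\quad\text{for all }\lambda\in\Q .
\]
Then $q(a)\to c\ip uv$.
\end{lemma}

\begin{proof}
We have $\limsup\lambda q(a)\le c(\|u+\lambda v\|-1)\le c\lambda\ip uv+c\lambda^2\|v\|^2/2$. Divide by $|\lambda|$ and let $\lambda\to0$ from each side.
\end{proof}

\subsection{Circle averages}
Fix a compact set $K\subset D$, a closed interval $I$ of length at most $1$, and $\epsilon_0\in(0,1)$ with $2\epsilon_0<\dist(K,\partial D)$. Constants may depend on these choices. For $a\ge0$ and $w=(x,t)\in K\times I$, set
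\[
X_a(w)=\Psi_{\epsilon_0e^{-a}}(x,t),
\]
so that the thickness at $w$ is the limit of $X_a(w)/a$. We use the parabolic metric $\rho((x,t),(y,s))=|x-y|\vee\sqrt{|t-s|}$. Estimates like the following appear in Section 5 of \cite{EVS}, also through Brownian motion. At a fixed time they are estimates for the GFF.

\begin{lemma}\label{l.cov}
Uniformly in $a,b\ge0$ and $w,w'\in K\times I$,
\begin{gather}
\Cov\big(X_a(w),X_b(w')\big)=a\wedge b\wedge\log\frac1{\rho(w,w')}+O(1),\label{e.cov}\\
\Var\big(X_a(w)-X_b(w)\big)=|a-b|,\qquad\Var\big(X_a(w)-X_a(w')\big)\le Ce^a\rho(w,w').\label{e.inc}
\end{gather}
\end{lemma}

\begin{proof}
Write $w=(x,t)$, $w'=(y,s)$, $u=|t-s|$, $\epsilon=\epsilon_0e^{-a}$ and $\delta=\epsilon_0e^{-b}$. Let $B$ be a planar Brownian motion and $\tau$ its exit time from $D$. The Green function of $D$ is $h(\zeta,y)-\log|\zeta-y|$, where $h(\zeta,y)=\E_\zeta\log|B_\tau-y|$ is harmonic in $\zeta$ and bounded on $D\times K$.

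The mean of $\log|\zeta-\cdot|$ on $\partial B(y,\delta)$ is $\ell(\zeta):=\log(\delta\vee|\zeta-y|)$. So the Green potential of the uniform measure on this circle is $\E_\zeta\ell(B_\tau)-\ell(\zeta)$. The factors $e^{-\lambda_ku/2}$ act on this potential as the semigroup of $B$ killed at $\tau$. Hence, with $B_0$ uniform on $\partial B(x,\epsilon)$,
\begin{equation}\label{e.BM}
\Cov\big(X_a(w),X_b(w')\big)=\E\big[\ell(B_\tau)-\ell(B_u);\,u<\tau\big]=h(x,y)-\E\,\ell(B_{u\wedge\tau}).
\end{equation}

For $w=w'$ this equals $h(y,y)-\log(\epsilon\vee\delta)$, which gives the first part of \eqref{e.inc}. For $a=b$, we have $\ell(\zeta)-\log\delta\le(|\zeta-B_0|+|x-y|)/\delta$. Also $\E|B_{u\wedge\tau}-B_0|\le\sqrt{2u}$, and $|h(x,y)-h(y,y)|\le C|x-y|$ by harmonicity. Thus $\Var X_a(w')-\Cov(X_a(w),X_a(w'))\le Ce^a\rho(w,w')$. Adding the symmetric bound gives the second part.

For \eqref{e.cov}, we need $\E\,\ell(B_{u\wedge\tau})=\log(\epsilon\vee\delta\vee|x-y|\vee\sqrt u)+O(1)$. The upper bound is Jensen's inequality. As $\ell$ is subharmonic,
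\[
\E\,\ell(B_{u\wedge\tau})\ge\E\,\ell(B_0)\ge\log(\epsilon\vee\delta\vee|x-y|).
\]
Finally, if $u>0$, then $|B_{u\wedge\tau}-y|\ge\epsilon_0\wedge|B_u-y|$ and $\P(|B_u-y|\le\theta\sqrt u)\le\theta^2/2$ for all $\theta>0$. Therefore $\E\,\ell(B_{u\wedge\tau})\ge\log\sqrt u-C$.
\end{proof}

By \eqref{e.inc} and Kolmogorov's criterion, the circle averages of $\Psi$ have a continuous version.

\section{Maximally thick points}\label{s.max}

Fix disjoint closed squares $Q_1,\dots,Q_N\subset D$ and let $K$ be their union. We treat the static and the dynamic case together: either $I$ is a single point and $\kappa=0$, or $I$ has length in $(0,1]$ and $\kappa=1$. Put
\[
T=Q_1\times\dots\times Q_N\times I,\qquad\gamma_*=\sqrt{4+4\kappa/N}.
\]
For $z=(x_1,\dots,x_N,t)\in T$, write $w_i=(x_i,t)$ and $Y_a(z)=\sum_iX_a(w_i)$. We give $T$ the metric $\max_i\rho(w_i,w_i')$, whose covering exponent is $d=2N+2\kappa$.

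\begin{prop}\label{p.max}
\begin{itemize}
\item[(a)] There is an integrable $A\geq0$ such that $Y_a(z)\le N\gamma_*a+Aa^{2/3}$ for all $a\ge1$ and $z\in T$.
\item[(b)] Almost surely, there is $z\in T$ such that $Y_a(z)/a\to N\gamma_*$.
\end{itemize}
\end{prop}

\begin{proof}
Since the squares are disjoint, \eqref{e.cov} gives $\Var Y_a(z)=Na+O(1)$. As $\sqrt{2dN}=N\gamma_*$, part (a) follows from Lemma \ref{l.max} and \eqref{e.inc}. For part (b), consider
\[
H_n(z)=\int_1^\infty Y_{a\wedge n}(z)\,\frac{da}{a^2}.
\]

\begin{claim}\label{c.greedy}
There is a constant $C$ such that $\E\max_TH_n\ge N\gamma_*\log n-C$ for infinitely many integers $n$.
\end{claim}

We first deduce (b) from the claim. The deficit $R_a(z)=N\gamma_*a+Aa^{2/3}-Y_a(z)$ is nonnegative, so
\[
\int_1^nR_a(z)\,\frac{da}{a^2}\le\int_1^\infty R_{a\wedge n}(z)\,\frac{da}{a^2}\le N\gamma_*(1+\log n)+3A-H_n(z).
\]
The minimum over $z$ of the left-hand side increases with $n$, and by the claim its mean stays bounded. So it is a.s.\ bounded by some finite $L$. The compact sets $\{z:\int_1^nR_a(z)a^{-2}da\le L\}$ are nonempty and decreasing. A point $z$ in their intersection satisfies
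\begin{equation}\label{e.deficit}
\int_1^\infty R_a(z)\,\frac{da}{a^2}<\infty.
\end{equation}

Next, apply Lemma \ref{l.max} to $Y_a-Y_{\theta a}$, indexed by $T\times[1-\delta,1]$, for each rational $\delta\in(0,1/2)$. By \eqref{e.inc}, its hypotheses hold with $\sigma^2=N^2\delta$ and exponent $d+1$. The same is true for the opposite field. Hence, a.s., uniformly on $T$ and as $a\to\infty$,
\[
\max_{(1-\delta)a\le b\le a}|R_a-R_b|\le\big(C\sqrt\delta+o(1)\big)a,
\]
with $C$ independent of $\delta$. On the other hand, \eqref{e.deficit} gives
\[
\frac\delta a\min_{(1-\delta)a\le b\le a}R_b(z)\le\int_{(1-\delta)a}^aR_b(z)\,\frac{db}{b^2}\longrightarrow0 .
\]
Thus $\limsup R_a(z)/a\le C\sqrt\delta$. Letting $\delta\to0$ proves (b).
\end{proof}

\begin{proof}[Proof of Claim \ref{c.greedy}]
\textit{Step 1: a tree.} Let $r_k=e^{-k^2}$ and $b_k=\lfloor e^{2k-2}\rfloor^2$, and let $k_0$ be large. Generation $k_0$ consists of one square of side $r_{k_0}$ in each $Q_i$ and one interval of length $r_{k_0}^2$ in $I$. For $k>k_0$, each square of generation $k-1$ receives $b_k$ subsquares of side $r_k$, at mutual distance at least $r_k$. Each interval receives $b_k$ subintervals of length $r_k^2$, at mutual distance at least $r_k^2$. There is room because $r_{k-1}/r_k\ge2\sqrt{b_k}$. If $\kappa=0$, the only ``interval'' of each generation is $I$ itself. A \emph{box} is the product of a square and an interval of the same generation.

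Fix $J>k_0$ and set $n=(J+2)^2$. Let $T_J\subset T$ consist of the points whose coordinates are centres of squares and intervals of generation $J$. Take $z,z'\in T_J$. For each $i$ with $w_i\ne w_i'$, let $k_i$ be the first generation in which $w_i$ and $w_i'$ lie in different boxes, and let $m_i=\log(1/\rho(w_i,w_i'))$. Then
\begin{equation}\label{e.mk}
k_0<k_i\le J\qquad\text{and}\qquad(k_i-1)^2-1\le m_i\le k_i^2 .
\end{equation}

\textit{Step 2: increments of $H_n$.} In this step, sums run over the $i$ with $w_i\neq w_i'$, and $C$ does not depend on $k_0$ or $J$. With $\Delta^i_a=X_a(w_i)-X_a(w_i')$, write $H_n(z)-H_n(z')=U+U'$, where
\[
U=\sum_i\int_{m_i}^\infty\Delta^i_{a\wedge n}\,\frac{da}{a^2},\qquad U'=\sum_i\int_1^{m_i}\Delta^i_a\,\frac{da}{a^2}.
\]
For $a\ge m_i$ and $b\ge m_j$, \eqref{e.cov} gives
\[
\Cov(\Delta^i_{a\wedge n},\Delta^j_{b\wedge n})=2(a\wedge b\wedge n-m_i)\mathbf 1_{i=j}+O(1).
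\]
Moreover, for $m\le n$,
\[
\int_m^\infty\!\!\int_m^\infty(a\wedge b\wedge n-m)\,\frac{da\,db}{a^2b^2}=\int_m^n\Big(\int_s^\infty\frac{da}{a^2}\Big)^2ds=\frac1m-\frac1n .
\]
Therefore $\Var U=\sum_i\big(2/m_i-2/n+O(m_i^{-2})\big)$, and in particular $\|U\|_{L^2}\le C$. By \eqref{e.inc},
\[
\|U'\|_{L^2}\le C\sum_i\int_1^{m_i}e^{(a-m_i)/2}\,\frac{da}{a^2}\le C\sum_im_i^{-2}.
\]
Since $\Var(U+U')\ge\Var U-2\|U\|_{L^2}\|U'\|_{L^2}$, we obtain from \eqref{e.mk} that
\begin{equation}\label{e.varH}
\Var\big(H_n(z)-H_n(z')\big)\ge\sum_i\Big(\frac2{k_i^2}-\frac2n-\frac C{k_i^4}\Big)\ge2\sum_i\Big(\frac1{(k_i+1)^2}-\frac1n\Big),
\end{equation}
provided $k_0$ is large enough. We now fix such a $k_0$.

\textit{Step 3: the greedy path.} Attach independent standard Gaussians to the boxes, and let $\xi_k(w)$ be that of the box of generation $k$ containing $w$. Define, on $T_J$,
\[
W(z)=\sum_{k=k_0+1}^J\sigma_k\sum_{i=1}^N\xi_k(w_i),\qquad\sigma_k^2=\frac1{(k+1)^2}-\frac1{(k+2)^2}.
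\]
The variance of $W(z)-W(z')$ is exactly the right-hand side of \eqref{e.varH}. So (G3) gives $\E\max_TH_n\ge\E\max_{T_J}W$.

Descend the tree, choosing at each generation the subinterval and the $N$ subsquares that maximise $\sum_i\xi_k(w_i)$. The value collected at generation $k$ has the law of
\[
V_k=\max_{l\le b_k^\kappa}\ \sum_{i=1}^N\ \max_{j\le b_k}\ \xi_{i,j,l},
\]
with i.i.d.\ standard Gaussians $\xi_{i,j,l}$. Thus $\E\max_{T_J} W\ge\sum_k\sigma_k\E V_k$.

Let $p_k=\P(\xi_{1,1,1}\ge\gamma_*\sqrt{2k})\asymp k^{-1/2}e^{-\gamma_*^2k}$. Since $b_k\asymp e^{4k}$, the definition of $\gamma_*$ gives
\[
b_kp_k\asymp k^{-1/2}e^{-4\kappa k/N}\qquad\text{and}\qquad b_k^\kappa(b_kp_k)^N\asymp k^{-N/2}.
\]
A union of $m$ independent events of probability $p\le1/m$ has probability between $mp/2$ and $mp$. Using this first in $j$ and then in $l$, we get $\P(V_k\ge N\gamma_*\sqrt{2k})\ge k^{-N/2}/C$ for large $k$. As $V_k$ is a maximum of Gaussians of variance $N$, (G2) forces
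\[
\E V_k\ge N\gamma_*\sqrt{2k}-C\sqrt{\log k}.
\]
Finally, $\sigma_k=\sqrt2\,k^{-3/2}(1+O(1/k))$, so
\[
\E\max_TH_n\ge\sum_{k=k_0+1}^J\Big(\frac{2N\gamma_*}k-\frac{C\sqrt{\log k}}{k^{3/2}}\Big)\ge N\gamma_*\log n-C .\qedhere
\]
\end{proof}

\section{Thickness functions of the OU-GFF}\label{s.OU}

We only need Proposition \ref{p.max} for $N=1$ and $\kappa=0$. In that case it says that a GFF has no point with upper thickness above $2$, and that it has a $2$-thick point. For smooth domains this is also contained in \cite{HMP}.

\subsection{A free field in every direction}
Let $\varphi_t(s)=e^{-|t-s|/2}$. Since $-\varphi_t''+\varphi_t/4=\delta_t$, we have $\ip f{\varphi_t}=f(t)$ for all $f\in\HH$. So the $\varphi_t$, $t\in\Q$, span a dense subspace of $\HH$, and $\ip{\varphi_s}{\varphi_t}=\E[\alpha_k(s)\alpha_k(t)]$. The map $\varphi_t\mapsto\alpha_k(t)$ therefore extends to a linear isometry $f\mapsto\alpha_k[f]$ from $\HH$ into the Gaussian space generated by $\alpha_k$.

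Let $\Gamma$ be a GFF independent of $\Phi$. For $v=(f,s)\in\HH\oplus\R$, put
\[
\Phi^v=\sum_k\alpha_k[f]e_k+s\Gamma .
\]
This field is linear in $v$, has the law of $\|v\|$ times a GFF, and equals $\Phi(t)$ when $v=(\varphi_t,0)$. By continuity, any given linear relation between these fields holds a.s.\ for all their circle averages at once. We use only countably many such relations. Covering $D$ by countably many squares, Proposition \ref{p.max}(a) shows that, for each fixed $v$, almost surely
\begin{equation}\label{e.ball}
\limsup_{\epsilon\to0}\frac{\Phi^v_\epsilon(x)}{\log(1/\epsilon)}\le2\|v\|\qquad\text{for all }x\in D.
\end{equation}

To pass from rational to real times, we need the following bound: almost surely,
\begin{equation}\label{e.equi}
\limsup_{\epsilon\to0}\frac{|\Phi_\epsilon(x,t)-\Phi_\epsilon(x,s)|}{\log(1/\epsilon)}\le\sqrt{8|t-s|}\qquad\text{for all }x\in D,\ s,t\in\R .
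\end{equation}
Indeed, the covariance of $\Phi$ is $e^{-|t-s|/2}$ times that of the GFF. So for $x$ in a square $Q\subset D$ and $\epsilon=\epsilon_0e^{-a}$, the variable $\Phi_\epsilon(x,t)-\Phi_\epsilon(x,s)$ has variance at most $|t-s|(a+C)$. Together with \eqref{e.inc}, this gives a continuous version. It also lets us apply Lemma \ref{l.max} to this difference on $Q\times I'\times I'$, for any compact interval $I'$, with the Euclidean metric, $d=4$ and $\sigma^2=|I'|$. Taking all rational $Q$ and $I'$ yields \eqref{e.equi}.

\subsection{The phase transition}
\begin{proof}[Proof of Theorem \ref{t.OU}]
Let $\EE(f)\le4$. Then
\[
u=\Big(f/2,\ \sqrt{1-\EE(f)/4}\Big)
\]
is a unit vector, so $\Phi^u$ is a GFF. By Proposition \ref{p.max}(b), it a.s.\ has a $2$-thick point $x$. Almost surely, \eqref{e.ball} holds for all the vectors $u+\lambda(\varphi_t,0)$ with $\lambda,t\in\Q$. Lemma \ref{l.rigid}, with $c=2$, then gives
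\[
\gamma_x(t)=2\ip u{(\varphi_t,0)}=f(t)\qquad\text{for all }t\in\Q .
\]
By \eqref{e.equi} and the continuity of $f$, the limit $\gamma_x(t)$ exists and equals $f(t)$ for every real $t$. This conclusion does not involve $\Gamma$, so the first item follows by Fubini's theorem.

For the second item, work on the event that \eqref{e.equi} holds and that \eqref{e.ball} holds for all rational combinations of the $(\varphi_t,0)$, $t\in\Q$. Fix $x\in D$. By diagonal extraction, there is a sequence $\epsilon\to0$ along which $\Phi_\epsilon(x,t)/\log(1/\epsilon)$ has a finite limit $L(t)$ for each $t\in\Q$. By \eqref{e.ball},
\[
\Big|\sum_jq_jL(t_j)\Big|\le2\Big\|\sum_jq_j\varphi_{t_j}\Big\|
\]
for all finite families of rationals $q_j,t_j$. So $\varphi_t\mapsto L(t)$ extends to a linear functional on $\HH$ of norm at most $2$. The Riesz representation theorem provides $g\in\HH$ with $\EE(g)\le4$ and $g(t)=\ip g{\varphi_t}=L(t)$ for $t\in\Q$. If $\gamma_x(t)$ exists at some real $t$, then \eqref{e.equi} gives $|\gamma_x(t)-g(s)|\le\sqrt{8|t-s|}$ for all $s\in\Q$. Hence $\gamma_x(t)=g(t)$.
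\end{proof}

\section{Stochastic heat equation}\label{s.SHEF}

We now use Proposition \ref{p.max} with $\kappa=1$, so that $\gamma_*=\gamma_N^c$. Let $\widetilde\Psi$ be an independent copy of $\Psi$. For an angle $\theta$, the fields
\[
\Psi'=\cos\theta\,\Psi+\sin\theta\,\widetilde\Psi,\qquad\Psi''=\sin\theta\,\Psi-\cos\theta\,\widetilde\Psi
\]
are again independent SHEFs. As before, Fubini's theorem removes $\widetilde\Psi$ from the conclusions.

\subsection{Times with $N$ thick points}
\begin{proof}[Proof of Theorem \ref{t.SHEF}]
To get \eqref{e.common}, apply Proposition \ref{p.max}(a) to $\Psi$ and $-\Psi$, for all choices of disjoint rational squares $Q_1,\dots,Q_N$ and of a rational interval $I$.

For the first item, fix one such choice and write $\gamma=\gamma_N^c\cos\theta$. For $v=(v_1,\dots,v_{2N})\in\R^{2N}$, let
\[
Y^v_a(z)=\sum_{i=1}^N\big(v_iX_a(w_i)+v_{N+i}\widetilde X_a(w_i)\big),
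\]
where $\widetilde X$ denotes the circle averages of $\widetilde\Psi$. This has variance $\|v\|^2a+O(1)$. By Lemma \ref{l.max} with $d=2N+2$, for each fixed $v$, almost surely
\[
\limsup_{a\to\infty}\frac{Y^v_a(z)}a\le c\|v\|\quad\text{for all }z\in T,\qquad\text{where }c=2\sqrt{N+1}=\sqrt N\gamma_N^c .
\]
Let $u$ be the unit vector whose first $N$ coordinates equal $\cos\theta/\sqrt N$ and whose last $N$ equal $\sin\theta/\sqrt N$. Then $\sqrt N\,Y^u$ is the field $Y$ built from $\Psi'$. By Proposition \ref{p.max}(b), a.s.\ some $z\in T$ satisfies $Y^u_a(z)/a\to c$. Lemma \ref{l.rigid}, with $v$ the $i$-th basis vector, gives
\[
\gamma_{x_i}(t)=\frac{c\cos\theta}{\sqrt N}=\gamma,\qquad i=1,\dots,N.
\]
The points $x_i$ are distinct because the squares are disjoint.
\end{proof}

\subsection{Thickness as an upper limit}
\begin{proof}[Proof of Proposition \ref{p.limsup}]
By \eqref{e.common} for one point, a.s.\ no point of a SHEF has upper thickness above $\sqrt8$. This settles the case $\gamma>\sqrt8$. Otherwise write $\gamma=\sqrt8\cos\theta$, and define
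\[
O_k=\Big\{(x,t):\ \Psi'_\epsilon(x,t)>\big(\sqrt8-\tfrac1k\big)\log\tfrac1\epsilon\ \text{ for some }\epsilon<\tfrac1k\wedge\dist(x,\partial D)\Big\}.
\]
This set is open. It is a.s.\ dense in $D\times\R$, since Proposition \ref{p.max}(b) with $N=1$ puts a $\sqrt8$-thick point of $\Psi'$ in every rational box. Hence
\[
O_k^N=\{(x_1,\dots,x_N,t):(x_i,t)\in O_k\text{ for all }i\}
\]
is a finite intersection of dense open subsets of $D^N\times\R$, and so is dense and open.

We now run the Baire argument inside $T$. Choose nested closed rational boxes with nonempty interior, the $k$-th contained in $O_k^N$ and of diameter less than $1/k$, always taking the first admissible box in a fixed enumeration. They shrink to a point $z\in T$ that is a measurable function of $\Psi'$. At each of its $N$ distinct points $(x_i,t)$, the upper thickness of $\Psi'$ is exactly $\sqrt8$.

Since $\Psi''$ is independent of $z$, its thickness at these points is a.s.\ $0$, by Lemma \ref{l.max} applied to $\pm\Psi''$ on a one-point space. As $\Psi=\cos\theta\,\Psi'+\sin\theta\,\Psi''$ and $\cos\theta\ge0$, we conclude that $\gamma^+_{x_i}(t)=\sqrt8\cos\theta=\gamma$ for every $i$.
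\end{proof}

\begin{thebibliography}{HMP10}

\bibitem[AO16]{AO} L.-P. Arguin and F. Ouimet. Extremes of the two-dimensional Gaussian free field with scale-dependent variance. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 13:779--808, 2016.

\bibitem[AT07]{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[Ber17]{Ber} N. Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.}, 22, no.~27, 2017.

\bibitem[BZ12]{BZ} M. Bramson and O. Zeitouni. Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.}, 65:1--20, 2012.

\bibitem[EVS26]{EVS} F. Espinosa Vergara and A. Sep\'ulveda. Thick points under Gaussian free field dynamics. arXiv:2606.11043, 2026.

\bibitem[Fin71]{Fin} H. Finkelstein. The law of the iterated logarithm for empirical distributions. \emph{Ann. Math. Statist.}, 42:607--615, 1971.

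\bibitem[FZ12]{FZ} M. Fang and O. Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.}, 17, no.~67, 2012.

\bibitem[HMP10]{HMP} X. Hu, J. Miller and Y. Peres. Thick points of the Gaussian free field. \emph{Ann. Probab.}, 38:896--926, 2010.

\bibitem[Kah85]{Kah} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec}, 9:105--150, 1985.

\bibitem[KPX00]{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao. Limsup random fractals. \emph{Electron. J. Probab.}, 5:1--24, 2000.

\end{thebibliography}
\end{document}
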